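\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short classification of surfaces of high degree]
{A short proof of the classification of surfaces of degree $d>3g-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
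We give a short and elementary proof of the classification, due to
Ciliberto, Dedieu and Mendes Lopes, of the surfaces of sectional genus
$g$ and degree $d>3g-3$ whose hyperplane sections are linearly normal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an irreducible complex surface $S\subseteq\P^n$ of degree $d$,
with no restriction on its singularities, whose general hyperplane
section is linearly normal and has geometric genus $g$. Such surfaces
arise when one asks for the extensions of a given projective curve.
Ciliberto and Dedieu \cite{CD} listed them for $d\geq 4g-4$, and the
main result of Ciliberto, Dedieu and Mendes Lopes \cite{CDM} is their
classification for $d>3g-3$. The rational ones are represented by plane
curves of degree at most $8$, or by curves on a Hirzebruch surface
meeting the fibres in at most $5$ points. The irrational ones come from
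cones. The purpose of this paper is to give a simpler proof of this
result, which is stated precisely as Theorem~\ref{t:main}.

In \cite{CDM} the classification is the sum of four theorems, each valid
under a hypothesis weaker than $d>3g-3$, and we prove all four in that
generality. Write $H$ for the hyperplane class on the minimal
desingularization $S'$ of $S$. Theorem~7.1 of \cite{CDM}, on irrational
surfaces ruled by conics, is contained in our Theorem~\ref{t:conics}.
Theorems 9.1, 10.4 and 10.6 of \cite{CDM}, on rational surfaces for which
$|2K_{S'}+H|$ or $|3K_{S'}+H|$ is empty, are our Theorems \ref{t:bi} and
\ref{t:tri}.

We begin with irrational surfaces. By an inequality of Hartshorne they
are ruled by lines or conics when $d>3g-3$ (Section~\ref{S:irr}), and in
the first case they are cones by a theorem of C.~Segre. For conics, the
new step is Lemma~\ref{l:vertex}, which finds the vertex of the cone
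directly on $S'$: each non-zero element of $H^1(S',H)^\vee$ selects a
point in the plane of every conic, and one intersection number forces
this point onto the conic. The argument only needs $d\geq 2g-1$. As a
by-product, the bounds $d\geq 2g+5$ and $g\geq 7$ of
\cite[Thm.~7.1 and Cor.~7.6]{CDM} become $d\geq 2g+3$ and $g\geq 4$.

We then turn to rational surfaces. The method of \cite{CDM} is to prove
that the adjoint and biadjoint systems have no base points, by a
Reider-type analysis of numerically connected divisors. The maps they
define are then identified through the classifications of surfaces of
minimal degree and of linear systems of elliptic curves. We use no
adjoint map. We contract the $(-1)$-curves of degree $1$, then those of
degree $2$, and a single application of Riemann--Roch
(Proposition~\ref{p:key}) shows that the result is $\P^2$ or a Hirzebruch
surface. The lists are then read off in the Picard group.

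Contracting $(-1)$-curves of low degree is an old idea. It goes back to
Castelnuovo, and was put in modern form by Iitaka, Dicks and Reid
\cite{Re}; see Calabri and Ciliberto \cite{CaCi} for the history. The
closest result to Proposition~\ref{p:key} is the birational
classification in \cite{CaCi} of curves on rational surfaces by their
last non-empty adjoint system, and the proposition will not surprise a
reader who knows Mori theory. Our proof of it adapts the choice of a
rational curve of least degree by which minimal rational surfaces are
classified in \cite[Ch.~V]{Be}.

No result of \cite{CD}, \cite{CDM} or \cite{CaCi} is used, nor is any
vanishing theorem of Kodaira type, nor the cone theorem. We rely on the
basic theory of rational and ruled surfaces \cite{Be} and on three
textbook facts recalled in Section~\ref{s:facts}. The other results of
\cite{CDM}, such as those on the base points of $|K_{S'}+H|$, are not
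needed here and are not reproved.

\section{Setup and notation}

\subsection{Standing hypotheses}\label{s:setup}
The setting is that of \cite{CDM}. The surface $S\subseteq\P^n$,
$n\geq 3$, is irreducible and non-degenerate of degree $d$. Its minimal
desingularization is $\pi:S'\to S$, and $H=\pi^*\O_S(1)$. Thus $|H|$ has
no base points, and $H$ is positive on every $(-1)$-curve. We denote by
$C$ a general member of $|H|$, by $g$ its genus, and by $q$ the
irregularity of $S'$. Throughout, we assume that $S$ is linearly normal,
in the sense that $h^0(S',H)=n+1$, and that
\[
 d\geq 2g-1,\qquad\text{i.e.,}\qquad K_{S'}\cdot H=2g-2-d<0 .
\]
All plurigenera of $S'$ then vanish. By Enriques' theorem, $S'$ is
rational if $q=0$. If $q>0$ there is a morphism $f:S'\to\Gamma$ onto a
smooth curve of genus $q$, with general fibre $G\cong\P^1$, and we set
$\mu=H\cdot G\geq1$.

Since $H|_C$ is non-special, there is an exact sequence
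\[
 0\to H^0(\O_{S'})\to H^0(H)\to H^0(H|_C)\to H^1(\O_{S'})\to H^1(H)\to0 .
\]
One says that $S$ has \emph{linearly normal hyperplane sections} if
$H^0(H)\to H^0(H|_C)$ is onto. This is equivalent to each of the
equalities
\begin{equation}\label{e:ln}
 n=d-g+1,\qquad h^1(S',H)=q,
\end{equation}
and it is automatic if $q=0$.

\subsection{Further notation}
On $\bF_e$ we denote by $F$ a fibre and by $E$ a section with $E^2=-e$,
so that $K_{\bF_e}\sim-2E-(e+2)F$. The $k$-th Veronese image of the plane
is $V_k$. Projective bundles parametrize rank one quotients. Base points
may be infinitely near. The symbols $\sim$ and $\equiv$ stand for linear
and numerical equivalence.

Let $\Sigma$ be a projective surface, and let $Z$ be a finite curvilinear
subscheme of its smooth locus with $\langle Z\rangle\cap\Sigma=Z$ as
schemes. If the projection from $\langle Z\rangle$ is birational on
$\Sigma$, its image is called a \emph{simple internal projection} of
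$\Sigma$. We allow $Z$ to be empty, so that $\Sigma$ itself is included.

\subsection{Three classical facts}\label{s:facts}
We shall quote the following.
\begin{enumerate}[(A)]
\item The points of a general hyperplane section of an irreducible,
non-degenerate curve are in linear general position
\cite[Ch.~III, \S1]{ACGH}.
\item On a smooth curve of genus $q$, a line bundle $\sB$ of degree at
least $2q+1$ is very ample, and $\Sym^2H^0(\sB)\to H^0(\sB^{\otimes2})$
is onto \cite{Mu}.
\item Let $Y$ be a weak Del Pezzo surface, i.e., a smooth rational
surface with $-K_Y$ nef and big, and let $k=K_Y^2$. Then $Y$ is $\bF_0$,
$\bF_2$, or the plane blown up $9-k$ times. If $k\geq3$, then $|-K_Y|$
maps $Y$ birationally onto a projectively normal surface of degree $k$ in
$\P^k$, also called a (weak) Del Pezzo surface
\cite[\S\S8.1 and 8.3]{Do}.
\end{enumerate}

\section{Preliminary results on contractions}

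A \emph{pair} $(X,L)$ consists of a smooth projective surface and an
effective nef divisor class with $L^2>0$. The \emph{degree} of a curve
$R\subseteq X$ is $L\cdot R$. If $\sigma:X\to\bar X$ contracts a
$(-1)$-curve $R$ of degree $k$ and $\bar L=\sigma_*L$, then
$(\bar X,\bar L)$ is again a pair, and for all $j$
\begin{equation}\label{e:contr}
 jK_X+L\sim\sigma^*(jK_{\bar X}+\bar L)+(j-k)R .
\end{equation}

\begin{lem}\label{l:contr}
In this situation:
\begin{enumerate}[\rm(i)]
\item $L^2=\bar L^2-k^2$ and $p_a(L)=p_a(\bar L)-\binom k2$;
\item $h^0(jK_X+L)=h^0(jK_{\bar X}+\bar L)$ for all $j\geq k$;
\item if $X$ has no $(-1)$-curve of degree less than $k$, neither has
$\bar X$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from \eqref{e:contr}. A $(-1)$-curve of
$\bar X$ which misses the point $\sigma(R)$ lifts to a $(-1)$-curve of
the same degree. A curve through $\sigma(R)$ has degree at least $k$,
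because $L$ is non-negative on its proper transform. This gives (iii).
\end{proof}

Contractions of degree $1$ correspond to internal projections; compare
\cite[Lemma~10.2]{CDM} for the rational case.

\begin{lem}\label{l:proj}
Let $\rho:(S',H)\to(X,L)$ be a sequence of $t$ contractions of
$(-1)$-curves of degree $1$. Assume that $h^1(X,L)\geq h^1(S',H)$, as is
always the case if $q=0$. Then $|L|$ defines a birational morphism
$\varphi$ onto a surface $\Sigma$, and $S$ is a simple internal
projection of $\Sigma$ from a scheme of length $t$.
\end{lem}

\begin{proof}
Write $\rho^*L\sim H+\Delta$, where $\Delta$ is the sum of the total
transforms of the contracted curves, so that $H\cdot\Delta=t$. View
$W=H^0(H)$ as a subspace of $H^0(L)$, and let $Z\subseteq X$ be its base
scheme. As $|H|$ has no base points, $\sI_Z\O_{S'}=\O_{S'}(-\Delta)$, and
therefore $W=H^0(\sI_Z\otimes L)$. At each step the image of $C$ meets
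the contracted curve transversally in one point, so $\rho$ embeds $C$.
The curve $\rho(C)$ contains $Z$, which is thus identified with the
divisor $\Delta|_C$. Hence $Z$ is curvilinear of length $t$.

Riemann--Roch gives $\chi(L)=\chi(H)+t$, and $h^2(L)=h^2(H)=0$ since
$p_g=0$. The hypothesis therefore yields $h^0(L)\geq\dim W+t$, so
$H^0(L)\to H^0(L|_Z)$ is onto. It follows that $|L|$ defines a morphism
$\varphi$ which embeds $Z$. The span $\Lambda$ of $\varphi(Z)$ is the
linear space defined by $W$. Thus $\varphi^{-1}(\Lambda)=Z$ as schemes,
and $\varphi$ followed by the projection from $\Lambda$ is the birational
map $\pi\circ\rho^{-1}$.

Finally, the scheme-theoretic fibre of $\varphi$ through a point $z\in Z$
lies in $Z$, so it is the reduced point $z$. Hence $X\to\Sigma$ is an
isomorphism over a neighbourhood of $\varphi(Z)$. In particular $\Sigma$
is smooth there, and $\Lambda\cap\Sigma=\varphi(Z)$.
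\end{proof}

\section{The irrational case}\label{S:irr}

The next lemma is a consequence of Hartshorne's bound
\cite[Thm.~2.3]{Ha}. We include the short computation.

\begin{lem}\label{l:mu}
If $q>0$ and $d>3g-3$, then $\mu\leq2$.
\end{lem}

\begin{proof}
Contract $(-1)$-curves in the fibres of $f$ until a pair $(X,L)$ is
reached with $X$ a $\P^1$-bundle. The class $\mu K_X+2L$ has degree zero
on the fibres, so it is numerically a multiple of a fibre. Hence
\[
 0=(\mu K_X+2L)^2=8\mu^2(1-q)+4(\mu K_X+L)\cdot L .
\]
The contracted curves lie in fibres, so their degrees $k_i$ satisfy
$0\leq k_i\leq\mu$. By \eqref{e:contr},
\[
 (\mu K_{S'}+H)\cdot H=2\mu^2(q-1)+\sum_i k_i(\mu-k_i)\geq0 .
\]
But $(3K_{S'}+H)\cdot H=2(3g-3-d)<0$ and $K_{S'}\cdot H<0$, so $\mu<3$.
\end{proof}

\section{Segre's theorem and its extension to conics}

In this section $q>0$ and $S$ has linearly normal hyperplane sections.
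The case $\mu=1$ is due to C.~Segre; see \cite[\S2.2]{CD} for references
and a proof by vector bundles. For completeness we recall the classical
projective argument.

\begin{prop}[C.~Segre]\label{p:segre}
If $\mu=1$, then $S$ is a cone.
\end{prop}

\begin{proof}
Two general hyperplanes $\Pi_1,\Pi_2$ give sections $C_1,C_2\in|H|$ of
$f$, hence maps $x_i:\Gamma\to\Pi_i$. Both maps are defined by the
complete series $|f_*(C_1\cap C_2)|$, so $x_2=\tau\circ x_1$ for a
projectivity $\tau:\Pi_1\to\Pi_2$. Now $\tau$ fixes the $d$ points of $S$
in $\Pi_1\cap\Pi_2\cong\P^{n-2}$. They are in general position by (A),
and $d=n+g-1\geq n$. Thus $\tau$ is the identity on $\Pi_1\cap\Pi_2$, and
so it is the projection from a point. The general line of the ruling
joins $x_1(y)$ to $x_2(y)$ for some $y\in\Gamma$, and therefore passes
through this point.
\end{proof}

For a line bundle $\sB$ of positive degree on $\Gamma$, let
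$\Sigma_{\sB}$ be the image of $\P(\O_\Gamma\oplus\sB)$ under the
complete system $|\O(2)|$.

\begin{thm}\label{t:conics}
If $\mu=2$, then $S$ is a simple internal projection of $\Sigma_{\sB}$,
for a line bundle $\sB$ of degree $g-2q+1\geq2q-1$ on $\Gamma$.

If moreover $d\geq2g+3$, or if $d>3g-3$ and $g\geq4$, then $\sB$ is very
ample and $\Sigma_{\sB}$ is the $2$-Veronese re-embedding of the cone
over the curve $\Gamma$ embedded by $|\sB|$.
\end{thm}

The main point is to find the curve lying over the vertex.

\begin{lem}\label{l:vertex}
If $\mu=2$, then $f$ has a section $\theta$ on which $H$ is trivial.
\end{lem}

\begin{proof}
Consider the rank $3$ bundle $\sV=f_*H$. As $H$ is a quotient of
$\O_{S'}^{n+1}$ and $R^1f_*\O_{S'}=0$, we have $R^1f_*H=0$. So
\eqref{e:ln} gives $h^0(\sV)=d-g+2$ and $h^1(\sV)=q$, and by
Riemann--Roch
\[
 \deg\sV=d-g+2q-1 .
\]
The surjection $f^*\sV\to H$ defines a morphism $S'\to\P(\sV)$ over
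$\Gamma$, under which the tautological class $\xi$ pulls back to $H$. It
embeds every smooth fibre of $f$ as a conic. Its image is thus a divisor
$T\equiv2\xi+b\Phi$, where $\Phi$ is a fibre of $\P(\sV)$. From
$d=\xi^2\cdot T=2\deg\sV+b$ we get
\[
 b=(2g-2-d)-4(q-1)<-4(q-1).
\]

By Serre duality, $\Hom(\sV,\omega_\Gamma)$ has dimension $q>0$. The
image of a non-zero $u:\sV\to\omega_\Gamma$ is a line bundle $\sN_u$ of
degree at most $2q-2$. The quotient $\sV\to\sN_u$ defines a section
$\Gamma_u$ of $\P(\sV)$ with $\xi|_{\Gamma_u}\cong\sN_u$, and
\[
 T\cdot\Gamma_u=2\deg\sN_u+b<0 .
\]
Hence $\Gamma_u\subseteq T$. If $\Gamma_u\neq\Gamma_{u'}$, the sections
attached to the linear combinations of $u$ and $u'$ would sweep out a
line in the general fibre of $T$, which is a smooth conic. So all the
$\Gamma_u$ coincide. In other words, every $u$ factors through one and
the same quotient line bundle $\sN$ of $\sV$, and
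\[
 h^0(\omega_\Gamma\otimes\sN^{-1})\geq q .
\]

Let $\theta$ be the section of $f$ lying over $\Gamma_u$. Then
$\sN\cong H|_\theta$ is globally generated, so $\sN\cong\O_\Gamma(N)$ for
some divisor $N\geq0$. The last inequality says that $N$ is contained in
the base locus of $|\omega_\Gamma|$, which is empty. Thus $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conics}]
In a reducible fibre of $f$, the only components on which $K_{S'}$ is
negative are the $(-1)$-curves. Since $K_{S'}\cdot G=-2$, their
multiplicities add up to at least $2$. They have positive degree and
$H\cdot G=2$, so they all have degree $1$. Since $\theta\cdot G=1$, one
of them is disjoint from $\theta$, and we contract it. By
Lemma~\ref{l:contr}(iii) this step can be repeated. After $t$ steps we
reach a pair $(X,L)$, where $p:X\to\Gamma$ is a $\P^1$-bundle with a
section $\theta$ on which $L$ is trivial.

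Regard $\sB=\O_\theta(-\theta)$ as a line bundle on $\Gamma$, and set
$\beta=\deg\sB$ and $D=\theta+p^*\sB$. The class $L-2D$ is trivial on the
fibres and on $\theta$, so $L\sim2D$. We have $D^2=\beta$ and
$K_X\cdot D=2q-2-\beta$, so Lemma~\ref{l:contr}(i) gives
\begin{equation}\label{e:beta}
 g=\beta+2q-1,\qquad 0<d-(2g-2)=2(\beta-2q+2)-t .
\end{equation}
Thus $\beta\geq2q-1$ and $H^1(\sB)=0$. Restriction to $\theta$ gives an
exact sequence
\[
 0\to\sB\to p_*\O_X(D)\to\O_\Gamma\to0,
\]
which therefore splits. So $X=\P(\O_\Gamma\oplus\sB)$ and $L=\O(2)$. From
$p_*L=\O_\Gamma\oplus\sB\oplus\sB^{\otimes2}$ we get $h^1(L)=q=h^1(H)$,
and Lemma~\ref{l:proj} proves the first assertion.

If $d\geq2g+3$, then $\beta\geq2q+1$ by \eqref{e:beta}. This covers the
case $d>3g-3$, $g\geq5$. If $g=4$, then $g\geq4q-2$ forces $q=1$ and
$\beta=3$, so again $\beta\geq2q+1$. By (B), $|D|$ maps $X$ onto the cone
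over $\Gamma$ embedded by $|\sB|$, and
\[
 \Sym^2H^0(D)\longrightarrow
 H^0(L)=H^0(\O_\Gamma)\oplus H^0(\sB)\oplus H^0(\sB^{\otimes2})
\]
is onto. This is the second assertion.
\end{proof}

\begin{rem}
In \cite[Thm.~7.1]{CDM} it is only assumed that one hyperplane section
$C_0$ of $S$ is smooth and linearly normal, of genus $g$ and degree
$d\geq2g+5$. This implies our hypotheses. Indeed, $S$ is smooth along
$C_0$, so $C_0$ is a smooth member of $|H|$, and
$n+1\leq h^0(H)\leq1+h^0(H|_{C_0})=n+1$. Hence $S$ is linearly normal and
$n=d-g+1$.
\end{rem}

\begin{rem}
The model $X$ cannot be chosen arbitrarily. Suppose that, in a fibre with
two components, we contract the one which meets $\theta$. The image of
$H$ then has degree $1$ on an irrational curve, so it has a base point,
and by Lemma~\ref{l:proj} the equality $h^1=q$ is lost. This is why
$\theta$ is constructed before anything is contracted.
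\end{rem}

\section{The rational case: reduction to the plane or a Hirzebruch surface}

\begin{prop}\label{p:key}
Let $(X,L)$ be a pair with $X$ rational, and let $m\geq1$. Assume that
$|mK_X+L|$ is empty and that $X$ has no $(-1)$-curve of degree less than
$m$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $X=\P^2$ and $\deg L<3m$;
\item $X=\bF_e$, $L\cdot F<2m$, and
\begin{equation}\label{e:E}
 (jK_X+L)\cdot E\geq0\qquad\text{whenever}\quad 0\leq2j\leq L\cdot F .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Write $K=K_X$. For a non-zero effective divisor $D$, Riemann--Roch gives
\[
 h^0(K+D)\geq1+\tfrac12(K+D)\cdot D=p_a(D).
\]
Applying this to $D$ and to its components, we obtain:
\begin{itemize}
\item[$(*)$] if $|K+D|$ is empty, then $(K+D)\cdot D<0$ and every
component of $D$ is a smooth rational curve.
\end{itemize}

We first find a smooth rational curve $R$ with $(mK+L)\cdot R<0$. Since
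$L$ is effective and $mK+L$ is not, there are an integer $0\leq i<m$ and
a divisor $D\in|iK+L|$ such that $|K+D|$ is empty. Some smooth rational
curve $R$ satisfies $(K+D)\cdot R<0$. Indeed, if $D\neq0$, one of its
components does, by $(*)$. If $D=0$, take a $(-1)$-curve or, if $X$ is
minimal, a line of $\P^2$ or a fibre of $\bF_e$. As $L$ is nef,
$((i+1)K+L)\cdot R<0$ implies $K\cdot R<0$, and then $(mK+L)\cdot R<0$.

Fix an ample divisor $A$. Among all smooth rational curves with
$(mK+L)\cdot R<0$, choose $R$ with $A\cdot R$ minimal. Since
$K\cdot R<0$, we have $r:=R^2\geq-1$, and $r=-1$ is excluded by
hypothesis. So $R$ is nef, and $(K+R)\cdot R=-2$ shows that $|K+R|$ is
empty. By $(*)$, the components of any member of $|R|$ are smooth and
rational. One of them is negative on $mK+L$, and by minimality it is the
whole member. Thus \emph{every member of $|R|$ is smooth and
irreducible}.

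The sequence $0\to\O_X\to\O_X(R)\to\O_{\P^1}(r)\to0$ shows that $|R|$ has
no base points and has dimension $r+1$. Being singular at a given point
imposes at most three conditions, so $r\leq1$. If $r=1$, then $|R|$
defines a birational morphism to $\P^2$. It contracts no curve, because
the members of $|R|$ are irreducible, so it is an isomorphism and $R$ is
a line. If $r=0$, then $|R|$ makes $X$ a $\P^1$-bundle over $\P^1$ with
fibre $R$. The inequality $(mK+L)\cdot R<0$ reads $\deg L<3m$ in the
first case and $L\cdot F<2m$ in the second.

It remains to check \eqref{e:E}. If $e\geq2$, then $K\cdot E\geq0$. If
$e=1$, then $L\cdot E\geq m>j$. If $e=0$, exchange the rulings if
necessary so that $L\cdot E\geq L\cdot F$.
\end{proof}

\begin{cor}\label{c:g0}
If $S$ is rational and $g=0$, then $S$ is $V_2$ or a rational normal
scroll, possibly a cone.
\end{cor}

\begin{proof}
As $(K_{S'}+H)\cdot H=-2$, the proposition applies to $(S',H)$ with
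$m=1$. Since $n\geq3$, either $H=\O_{\P^2}(2)$, or $S'=\bF_e$ and
$H\cdot F=1$.
\end{proof}

For $S$ rational, we now define pairs
\[
 (S',H)\longrightarrow(S_2,H_2)\longrightarrow(S_3,H_3).
\]
The first arrow contracts $(-1)$-curves of degree $1$ for as long as
possible, say $t$ times. The second does the same with $(-1)$-curves of
degree $2$, say $s$ times. By Lemma~\ref{l:contr}, for $m=2,3$ the
surface $S_m$ has no $(-1)$-curve of degree less than $m$, and
\begin{gather}
 h^0(jK_{S_m}+H_m)=h^0(jK_{S'}+H)\qquad\text{for }j\geq2,
 \label{e:h0}\\
 d=H_3^2-4s-t,\qquad g=p_a(H_2)=p_a(H_3)-s. \label{e:dg}
\end{gather}
In particular, Proposition~\ref{p:key} applies to $(S_m,H_m)$ as soon as
$|mK_{S'}+H|$ is empty. Let $\Sigma$ be the image of $S_2$ under $|H_2|$.
By Lemma~\ref{l:proj}, \emph{$S$ is a simple internal projection of
$\Sigma$ from a scheme of length $t$}. By construction, \emph{$\Sigma$ is
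the image of $S_3$ under the subsystem of $|H_3|$ defined by $s$ double
base points}.

\section{The rational case: empty biadjoint system}

For a rational surface, $g\geq1$ is equivalent to $d\geq n$, by
\eqref{e:ln}.

\begin{thm}\label{t:bi}
Let $S$ be as in Section~\ref{s:setup}, rational, with $g\geq1$. Then
$|2K_{S'}+H|$ is empty if and only if either
\begin{enumerate}[\rm(a)]
\item $g=1$ and $H\sim-K_{S'}$, so that $S$ is a (weak) Del Pezzo
surface,
\end{enumerate}
or $S$ is a simple internal projection of one of the following:
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{1}
\item $V_4$, with $g=3$;
\item $V_5$, with $g=6$;
\item the image of $\bF_e$ under $|2E+(g+1+e)F|$, where $0\leq e\leq g+1$;
it has degree $4g+4$ and hyperelliptic sections;
\item the image of $\bF_e$ under $|3E+(h+e+2)F|$, where
$h\geq\max\{2e-2,e\}$ and $g=2h-e+2$; it has degree $3g+6$ and trigonal
sections.
\end{enumerate}
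\end{thm}

\begin{proof}
Assume that $|2K_{S'}+H|$ is empty, and apply Proposition~\ref{p:key} to
$(S_2,H_2)$ with $m=2$. Since $g\geq1$, either $S_2=\P^2$ and
$\deg H_2\in\{3,4,5\}$, or $S_2=\bF_e$ and $H_2\cdot F\in\{2,3\}$. Plane
quartics and quintics give (b) and (c).

If $H_2\cdot F=2$, adjunction gives $H_2\sim2E+(g+1+e)F$. Then
$H_2^2=4g+4$, and $H_2\cdot E\geq0$ reads $e\leq g+1$. This is (d) when
$g\geq2$. If $H_2\cdot F=3$, write $H_2\sim3E+(h+e+2)F$. Then $g=2h-e+2$
and $H_2^2=3g+6$, and \eqref{e:E} for $j=0,1$ gives the inequalities in
(e). There remain plane cubics, and the case $H_2\cdot F=2$, $g=1$. In
both, $K_{S_2}+H_2\sim0$. Hence $K_{S'}+H\sim0$ by \eqref{e:contr}, which
is (a).

Conversely, in case (a) the class $2K_{S'}+H\sim K_{S'}$ is not
effective. In the other cases $S$ is the birational image of $X=\P^2$ or
$\bF_e$ under a subsystem, without fixed part, of the indicated system
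$|L|$. Let $\tilde X$ be a smooth birational model dominating $S'$ and
$X$, and $\tilde H$ the pull-back of $H$. If $2K_{S'}+H$ were effective,
so would be $2K_{\tilde X}+\tilde H$ and its push-forward $2K_X+L$. But
the latter is negative on lines, respectively on fibres.
\end{proof}

\section{The rational case: empty triadjoint system}

\begin{thm}\label{t:tri}
Let $S$ be as in Section~\ref{s:setup}, rational, with $|2K_{S'}+H|$
non-empty and $|3K_{S'}+H|$ empty. Then $S$ is a simple internal
projection, from a scheme of length $t\geq0$, of a surface $\Sigma$ as
follows.

If $h^0(2K_{S'}+H)=1$, then either
\begin{enumerate}[\rm(a)]
\item $4\leq g\leq10$ and $\Sigma$ is the $2$-Veronese image of a (weak)
Del Pezzo surface of degree $g-1$ in $\P^{g-1}$, or
\item $g=3$ and $\Sigma$ is the image of $\P^2$ under a system of sextics
defined by $7$ double base points.
\end{enumerate}

If $h^0(2K_{S'}+H)\geq2$, then $\Sigma$ is the image of $\P^2$ or $\bF_e$
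under the subsystem defined by $s\geq0$ double base points in one of the
following systems:
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{2}
\item $|\O_{\P^2}(7)|$, with $d=49-4s-t$ and $g=15-s$;
\item $|\O_{\P^2}(8)|$, with $d=64-4s-t$ and $g=21-s$;
\item $|4E+(h+2e+4)F|$, where $h\geq\max\{2e-4,e-2,1\}$, with
\[
 d=8h+32-4s-t,\qquad g=3h+9-s;
\]
\item $|5E+(h+2e+4)F|$, where $h\geq\max\{3e-4,2e-2,e\}$, with
\[
 d=10h-5e+40-4s-t,\qquad g=4h-2e+12-s.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{p:key} to $(S_3,H_3)$ with $m=3$. The class
$M=2K_{S_3}+H_3$ is effective by \eqref{e:h0}. So either $S_3=\P^2$ and
$\deg H_3\in\{6,7,8\}$, or $S_3=\bF_e$ and $k:=H_3\cdot F\in\{4,5\}$. In
the latter case write
\[
 H_3\sim kE+(h+2e+4)F,\qquad\text{so that}\qquad M\sim(k-4)E+hF .
\]
For $j=0,1,2$, the inequalities \eqref{e:E} read
\[
 h\geq(k-2)e-4,\qquad h\geq(k-3)e-2,\qquad h\geq(k-4)e .
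\]
For plane sextics, and for $k=4$, $h=0$, we have $M\sim0$. In all other
cases $h^0(M)\geq2$, and we obtain (c)--(f), with $d$ and $g$ given by
\eqref{e:dg}.

Suppose that $M\sim0$; by the above and \eqref{e:h0}, this is exactly the
case $h^0(2K_{S'}+H)=1$. Then $H_2\sim-2K_{S_2}$ by \eqref{e:contr}. So
$S_2$ is a weak Del Pezzo surface, and $K_{S_2}^2=g-1$ by adjunction.
Fact (C) gives (a) if $g\geq4$, and (b) if $g=3$. If $g=2$, then
$3\leq n=d-1=3-t$, so $t=0$ and $S$ is a quartic in $\P^3$. By
Riemann--Roch, $-K_{S'}$ has two independent sections $u,v$. Then
$u^2,uv,v^2$ are independent sections of $H$ satisfying a quadratic
relation, so $S$ lies on a quadric, a contradiction.
\end{proof}

\section{The classification}

\begin{thm}[Ciliberto--Dedieu--Mendes Lopes]\label{t:main}
Let $S\subseteq\P^n$, $n\geq3$, be an irreducible, non-degenerate,
linearly normal surface of sectional genus $g$ and degree $d>3g-3$, with
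linearly normal hyperplane sections. Then $S$ is one of the following:
\begin{enumerate}[\rm(i)]
\item $V_2$ or a rational normal scroll, with $g=0$;
\item a rational surface listed in Theorem~\ref{t:bi} or
Theorem~\ref{t:tri};
\item a cone over a linearly normal curve of genus $g>0$;
\item a simple internal projection of $\Sigma_{\sB}$, where $\sB$ is a
line bundle of degree $g-2q+1$ on a curve of genus $q>0$. If $g\geq4$,
then $\Sigma_{\sB}$ is the $2$-Veronese re-embedding of a cone; if
$g\leq3$, then $q=1$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis implies $d\geq2g-1$, so we are in the setting of
Section~\ref{s:setup}. If $q>0$, then $\mu\leq2$ by Lemma~\ref{l:mu}, and
Proposition~\ref{p:segre} and Theorem~\ref{t:conics} give (iii) and (iv).
Let $q=0$. Since $(3K_{S'}+H)\cdot H=2(3g-3-d)<0$, the system
$|3K_{S'}+H|$ is empty. Corollary~\ref{c:g0} gives (i) if $g=0$, and
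Theorems \ref{t:bi} and \ref{t:tri} give (ii) if $g\geq1$.
\end{proof}

\end{document}
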